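\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\newcommand{\ard}{\xrightarrow{\,\mathrm{d}\,}}

\title[The MST of the complete graph under arbitrary noise]{The Minimum Spanning Tree of the Complete Graph under Arbitrary Edge Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

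\begin{document}

\begin{abstract}
Israeli and Peled showed that resampling each weight with probability $\varepsilon$ decorrelates the scaling limit of the minimum spanning tree (MST) of the complete graph if $\varepsilon\gg n^{-1/3}$, and leaves it unchanged if $\varepsilon\ll n^{-1/3}$. We determine the joint limit of the two trees for every noise that acts independently and identically on the edges. The answer depends only on the flux of weights across the Erd\H{o}s--R\'enyi critical window. The trees are asymptotically independent if and only if the flux diverges, and asymptotically equal if and only if it vanishes. If the flux has a finite limit, the pair converges in the Gromov--Hausdorff--Prokhorov topology to a law that is singular with respect to the independent coupling. This answers two questions of Israeli and Peled: the joint limit exists and is non-trivial when $\varepsilon\sim tn^{-1/3}$, and for Gaussian weights with correlation $\rho$ the threshold is $1-\rho\asymp n^{-2/3}/\log n$.
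\end{abstract}
\maketitle

\section{Introduction}
Give the edges of the complete graph $K_n$ independent $\mathrm U[0,1]$ weights $W_n=(w_e)$, and let $\bbM_n$ be the minimum spanning tree (MST). Its total weight has been studied since the work of Frieze~\cite{Fr}. Its global geometry was described by Addario-Berry, Broutin, Goldschmidt and Miermont~\cite{ABGM}, who found a scaling limit, later constructed explicitly by Broutin and Marckert~\cite{BM}.

We ask how this geometry responds to a perturbation of the weights, in the spirit of the noise sensitivity of Benjamini, Kalai and Schramm~\cite{BKS}. By a \emph{noise} we mean a sequence of probability measures $\pi_n$ on $[0,1]^2$ with uniform marginals. The pairs $(w_e,w'_e)$, $e\in K_n$, are independent with law $\pi_n$, and $\bbM'_n$ is the MST for $W'_n=(w'_e)$. No symmetry or positivity is assumed of $\pi_n$. Since the MST depends only on the order of the weights, uniform marginals cover all continuous ones.

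\subsection{The metric structure of the MST}
Let $\calM$ be the Polish space of compact measured metric spaces, up to isometry, with the Gromov--Hausdorff--Prokhorov distance $\dG$. Multiplying the graph distance of $\bbM_n$ by $n^{-1/3}$ and using the uniform probability measure gives $M_n\in\calM$. Define $M_n'$ in the same way. By~\cite{ABGM}, $M_n\ard\scrM$ for a random compact $\Real$-tree $\scrM$.

The tree takes its shape while Kruskal's algorithm passes through the critical window of the Erd\H{o}s--R\'enyi graph, that is, at the weights
\[
p_\lambda:=n^{-1}+\lambda n^{-4/3},\qquad\lambda\in\Real .
\]
We write $\bbG_{n,\lambda}=\{e:w_e\le p_\lambda\}$, and $\bbM_{n,\lambda}=\bbM_n\cap\bbG_{n,\lambda}$ for its minimum spanning forest (MSF). The component sizes of $\bbG_{n,\lambda}$ have a scaling limit by Aldous~\cite{Al97}, and so do the components as metric spaces, by Addario-Berry, Broutin and Goldschmidt~\cite{ABG12}.

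\subsection{Sensitivity, stability and critical noise}
Earlier work concerns the \emph{resampling noise}, in which $w'_e$ is a fresh uniform variable with probability $\varepsilon$ and equals $w_e$ otherwise. For the graph $\bbG_{n,\lambda}$, the threshold $\varepsilon\asymp n^{-1/3}$ emerged from the work of Lubetzky and Steif~\cite{LS}, Roberts and \c{S}eng\"ul~\cite{RS}, Lubetzky and Peled~\cite{LP} and Frilet~\cite{Fri}. Rossignol~\cite{Ro} found the joint limit of the graphs at the threshold.

The closest work to ours is that of Israeli and Peled~\cite{IP}. They proved that $M_n$ and $M_n'$ are asymptotically independent if $\varepsilon^3n\to\infty$, and that $\dG(M_n,M_n')\to0$ in probability if $\varepsilon^3n\to0$. In \cite[\S5]{IP} they asked for the joint limit of the trees, and of the forests, when $\varepsilon=tn^{-1/3}$. They also asked for the threshold under a continuous noise such as the Gaussian one. We know of no later progress on either question.

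We answer both as special cases of one theorem. Define the \emph{flux} of a noise by
\begin{equation}\label{eq:flux}
\tau_n(a,b):=n^{4/3}\,\bbP(w_e\le p_a,\ w'_e>p_b),\qquad a,b\in\Real .
\end{equation}
Let $\bP_\infty$ be the law of two independent copies of $\scrM$.

\begin{theorem}\label{thm:main}
For every noise, the following hold as $n\to\infty$.
\begin{enumerate}
\item The law of $(M_n,M_n')$ converges to $\bP_\infty$ if and only if $\tau_n(0,0)\to\infty$.
\item $\dG(M_n,M_n')\to0$ in probability if and only if $\tau_n(a,a)\to0$ for every $a\in\Real$.
\item If $\tau_n$ converges pointwise to a finite function $\tau$, then the law of $(M_n,M'_n)$ converges to a law $\bP_\tau$ on $\calM^2$ that depends only on $\tau$. The laws $\bP_\tau$ and $\bP_\infty$ are mutually singular. Moreover, $\bP_\tau$ is concentrated on the diagonal if and only if $\tau(a,a)=0$ for all $a$.
\end{enumerate}
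\end{theorem}

All our results also hold along subsequences, with the same proofs. The function $\tau_n$ is $1$-Lipschitz in each variable. Hence every subsequence has a further subsequence along which $\tau_n$ either diverges everywhere or converges to a finite function. Theorem~\ref{thm:main} therefore identifies every subsequential limit of $(M_n,M_n')$ for every noise.

In the \emph{Gaussian noise}, the two weights of an edge are jointly normal, with mean $0$, variance $1$ and correlation $\rho=\rho_n$. Below, $Z$ is a standard normal variable.

\begin{corollary}\label{cor:models}
Let $t\in[0,\infty]$, and consider either
\begin{enumerate}[(i)]
\item the resampling noise with $\varepsilon n^{1/3}\to t$, or
\item the Gaussian noise with $(1-\rho)\,n^{2/3}\log n\to t$.
\end{enumerate}
The limit law of $(M_n,M_n')$ is that of $(\scrM,\scrM)$ if $t=0$, and is $\bP_\infty$ if $t=\infty$. If $0<t<\infty$, it is $\bP_\tau$ with, respectively,
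\[
\tau(a,b)=(a-b)_++t\qquad\text{or}\qquad\tau(a,b)=\bbE\,(a-b+2\sqrt t\,Z)_+ .
\]
Furthermore, let $f:\calM\to\Real$ be bounded, measurable and almost surely continuous at $\scrM$. In each model there is a measure $m_f$ on $(0,\infty)$, of total mass $\Var f(\scrM)$, such that for all $t<\infty$,
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\Cov\big(f(M_n),f(M'_n)\big)=\int e^{-tx}\,m_f(dx).
\end{equation}
\end{corollary}

So if $f(\scrM)$ is not almost surely constant, the limiting correlation decreases continuously and strictly from $1$ to $0$ as $t$ goes from $0$ to $\infty$.

\subsection{The minimum spanning forest}
As in \cite{ABGM,IP}, the tree is reached through the forest. Let $M_{n,\lambda,i}$ be the $i$-th largest component of $\bbM_{n,\lambda}$, with distances multiplied by $n^{-1/3}$ and mass $n^{-2/3}$ at each vertex. The sequence $M_{n,\lambda}=(M_{n,\lambda,i})_{i\ge1}$ lies in the Polish space $\bbL_4$ of sequences in $\calM$ whose diameters and masses are in $\ell^4$, with the metric $(\sum_i\dG(X_i,Y_i)^4)^{1/4}$. It converges there in distribution to a limit $\scrM_\lambda$~\cite{ABGM}.

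\begin{theorem}\label{thm:msf}
Fix a noise and $\lambda\in\Real$.
\begin{enumerate}
\item If $\tau_n(0,0)\to\infty$, then $(M_{n,\lambda},M'_{n,\lambda})$ converges in distribution in $\bbL_4^2$, and the limit consists of two independent copies of $\scrM_\lambda$.
\item If $\tau_n$ converges pointwise to a finite function $\tau$, then $(M_{n,\lambda},M'_{n,\lambda})$ converges in distribution in $\bbL_4^2$, and the limit law depends only on $\tau$ and $\lambda$.
\end{enumerate}
\end{theorem}

For Part (1), we compare an arbitrary noise with the resampling noise and then apply the sensitivity theorem of~\cite{IP}. That theorem is thus an input to our proof; the stability theorem of~\cite{IP} is not. The comparison cannot be made directly, because $w_e$ and $w_e'$ may have maximal correlation $1$ even when the flux diverges. We first add a small auxiliary noise which preserves $\bbG_{n,\lambda}$ and rarely changes the large trees of its MSF.

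For Part (2), we work in the union of the two graphs, rather than in the intersection used in~\cite{LP,IP}. When the flux is bounded, the union is still critical, and both forests arise from it by deleting edges. This avoids the analysis of coalescence in~\cite{Ro}. The distances between finitely many random vertices are then determined by finitely many lengths and maximal weights, whose joint limit is explicit. The same description gives the singularity in Theorem~\ref{thm:main}: under $\bP_\tau$ the two trees share a distance between branch points, and under $\bP_\infty$ they do not.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:msf} proves Theorem~\ref{thm:msf}, and Section~\ref{sec:mst} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:models}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
A prime denotes the object defined from $W'_n$ in place of $W_n$. We write $C_i(G)$ for the $i$-th largest component of a graph $G$, with ties broken by the least vertex. The \emph{surplus} of a connected graph $C$ is $s(C)=|E(C)|-|V(C)|+1$. We take $\dG$ to be the infimum, over isometric embeddings into a common space, of the maximum of the Hausdorff and Prokhorov distances; the other usual definitions agree with it up to constant factors. The space $M_{n,\lambda,1}$, with its measure normalized to a probability, is denoted $\hat M_{n,\lambda}$. As a metric space it is a subspace of $M_n$.

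Since the marginals are uniform, for fixed $a,b$ and large $n$ we have
\begin{equation}\label{eq:balance}
\begin{aligned}
\bbP(w_e\le p_a,\ w'_e\le p_b)&=p_a-n^{-4/3}\tau_n(a,b),\\
n^{4/3}\,\bbP(w_e>p_a,\ w'_e\le p_b)&=\tau_n(a,b)+b-a .
\end{aligned}
\end{equation}

\subsection{Cycle breaking and skeletons}\label{sec:skel}
An edge of a graph with distinct weights belongs to the MSF if and only if it is not the heaviest edge of any cycle.

Let $C$ be a connected graph with $k\ge2$ \emph{sampled} vertices $v_1,\dots,v_k$. Its \emph{skeleton} is what remains after repeatedly deleting unsampled leaves. It contains every cycle of $C$ and every path between two samples. Its \emph{nodes} are the samples and the vertices of degree at least $3$ in the skeleton. The nodes divide the skeleton into paths, possibly closed, called \emph{segments}. Replacing each segment by one edge gives a multigraph with labels $1,\dots,k$ on the samples, called the \emph{shape}.

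Suppose the samples are distinct, $s(C)=s$, and there are $r$ segments. The shape then has $r-s+1$ vertices, so summing degrees gives $2r\ge k+3(r-s+1-k)$, that is, $r\le 2k+3s-3$. Equality holds exactly when the samples are leaves and all other nodes have degree $3$. We call such shapes \emph{cubic}.

The next lemma is a variant of known computations; see \cite{Al93} for trees and \cite{ABG10,GHS} for graphs. We give the proof in the form we need. To list the segments in order, we fix a representative of each shape and identify it with the observed shape by a uniformly chosen isomorphism.

\begin{lemma}\label{lem:skel}
Fix $k\ge2$ and $s\ge0$, and let $r=2k+3s-3$. Let $C$ be a uniform connected graph on $m$ labelled vertices with surplus $s$, with $k$ independent uniform samples. As $m\to\infty$, the shape and the vector of segment lengths divided by $\sqrt m$ converge jointly in distribution. The limit shape is cubic, and every cubic shape has positive probability. The limit vector is independent of the shape, and its density on $(0,\infty)^r$ is proportional to $(\sum_i\xi_i)\exp(-\frac12(\sum_i\xi_i)^2)$.
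\end{lemma}

\begin{proof}
The samples are distinct with probability tending to $1$, so we assume that they are. There are finitely many shapes. Fix a shape $\Gamma$ with $r'$ edges, and lengths $L_1,\dots,L_{r'}\ge1$. The corresponding subdivision of $\Gamma$ has $q=\sum_i L_i-s+1$ vertices. It is a simple graph if, for example, all $L_i\ge3$.

When it is simple, we can label its vertices in $(m)_q=m(m-1)\cdots(m-q+1)$ ways, and attach a forest rooted at them in $qm^{m-q-1}$ ways. As the lengths vary, each sampled graph of shape $\Gamma$ is obtained $|\mathrm{Aut}\,\Gamma|$ times, where automorphisms act on half-edges and fix the samples. So the probability of $(\Gamma,L)$ is proportional to
\[
|\mathrm{Aut}\,\Gamma|^{-1}\,q\,(m)_q\,m^{-q}.
\]
Now $(m)_qm^{-q}\le e^{-q(q-1)/2m}$, and $(m)_qm^{-q}\sim e^{-q^2/2m}$ uniformly for $q=O(\sqrt m)$. By dominated convergence of Riemann sums, the total weight of $\Gamma$ has order $m^{(r'+1)/2}$. Hence only cubic shapes survive, and the lengths have the stated limit.
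\end{proof}

\subsection{Scaling limits}
We use the following known results. In each, $\lambda$ is fixed.

\begin{enumerate}[(K1)]
\item (\cite{Al97}; see also \cite{JS}.) The sequence $\big(n^{-2/3}|C_j(\bbG_{n,\lambda})|,\,s(C_j(\bbG_{n,\lambda}))\big)_{j\ge1}$ converges in finite-dimensional distributions to a sequence $(y_j,s_j)_{j\ge1}$. The $y_j$ are the ordered excursion lengths of a reflected Brownian motion with parabolic drift. Given that process, $s_j$ is Poisson with mean the area of the $j$-th excursion. Almost surely $y_1>y_2>\dots>0$, and the lengths and areas tend to $0$. In particular, $\bbP(s_1=1)>0$ and $\bbP(s_j=0)\to1$ as $j\to\infty$.

\item (\cite[Theorems 1.1, 1.2 and Proposition 4.8]{ABGM}.) We have $M_n\ard\scrM$ in $\calM$ and $M_{n,\lambda}\ard\scrM_\lambda$ in $\bbL_4$. For all $\eta>0$,
\begin{equation}\label{eq:approx}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\bbP\big(\dG(M_n,\hat M_{n,\lambda})>\eta\big)=0 .
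\end{equation}
By its construction in~\cite{ABGM}, each $\scrM_{\lambda,i}$ is obtained, through finitely many identifications and cuts, from a tree coded by a continuous excursion and carrying the image of Lebesgue measure. Its measure therefore has full support.

\item (\cite[Theorem 1.2(1)]{IP}, which builds on \cite{LP,Fri}.) For the resampling noise with $\varepsilon^3n\to\infty$, the conclusion of Theorem~\ref{thm:msf}(1) holds.
\end{enumerate}

We also use the principle of accompanying laws, which follows from the completeness of the Prokhorov metric. Let $Y_n$ be random elements of a Polish space. Suppose that for each $\eta>0$ there are $Y_n^\eta$, with laws converging to some $Q_\eta$, such that $\limsup_n\bbP(d(Y_n,Y_n^\eta)>\eta)\le\eta$. Then $Q=\lim_{\eta\to0}Q_\eta$ exists, and the law of $Y_n$ converges to $Q$.

\section{Proof of Theorem \ref{thm:msf}}\label{sec:msf}
By (K2), the pairs $(M_{n,\lambda},M'_{n,\lambda})$ are tight in $\bbL_4^2$. The coordinates generate the Borel $\sigma$-field of $\bbL_4$. It therefore suffices to prove both parts for the first $K$ components of each forest, for every fixed $K$.

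\subsection{Noise sensitivity of the MSF}
Write $p=p_\lambda$, take $n$ so large that $0<p\le1/3$, and fix $\delta\in(0,1)$. Define operators on $L^2[0,1]$ by
\[
Tg(w)=\bbE[g(w'_e)\mid w_e=w],\qquad D=(1-\delta)\,\mathrm{Id}+\delta\,\Pi ,
\]
where $\Pi$ is the conditional expectation given $\mathbf 1_{[0,p]}$. Thus $D$ describes the auxiliary noise: with probability $\delta$, a weight is resampled uniformly on its own side of $p$. Both operators are contractions that fix constants and preserve the space $L_0^2$ of functions with mean zero. Also, $D$ is self-adjoint. Put
\[
\theta:=\frac{\bbP(w_e\le p<w'_e)}{p(1-p)}\le\frac32 .
\]

\begin{lemma}\label{lem:gap}
The norm of $DTD$ on $L^2_0$ is at most $1-\delta\theta/18$.
\end{lemma}

\begin{proof}
Let $\phi=(\mathbf 1_{[0,p]}-p)/\sqrt{p(1-p)}$. On $L^2_0$, the operator $\Pi$ is the projection onto $\phi$. Moreover, $\bbE[\phi(w_e)\phi(w_e')]=1-\theta$. Hence, for either sign $\sigma\in\{\pm1\}$,
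\begin{equation}\label{eq:phi}
\|\phi(w_e)-\sigma\phi(w'_e)\|^2\ge\min(2\theta,4-2\theta)\ge 2\theta/3 .
\end{equation}

Let $x,y\in L_0^2$ be unit vectors, and define $\kappa$ by $|\langle Dx,TDy\rangle|=1-\kappa$. After changing signs, we may write $x=\alpha\phi+x^\perp$ and $y=\beta\phi+y^\perp$, with $\alpha,\beta\in[0,1]$ and $x^\perp,y^\perp$ orthogonal to $\phi$. Since $Dx=\alpha\phi+(1-\delta)x^\perp$ and $(1-\alpha)^2\le1-\alpha^2=\|x^\perp\|^2$, we have
\[
1-\|Dx\|^2\ge\delta\|x^\perp\|^2,\qquad\|Dx-\phi\|^2\le2\|x^\perp\|^2,
\]
and likewise for $y$. Set $X=(Dx)(w_e)$ and $Y=\sigma\,(Dy)(w'_e)$, with $\sigma$ chosen so that $\bbE[XY]=1-\kappa$. Then
\[
2\kappa=(1-\|X\|^2)+(1-\|Y\|^2)+\|X-Y\|^2\ge\delta\|x^\perp\|^2+\delta\|y^\perp\|^2+\|X-Y\|^2 .
\]
By \eqref{eq:phi} and the triangle inequality,
\[
2\theta/3\le3\big(2\|x^\perp\|^2+\|X-Y\|^2+2\|y^\perp\|^2\big)\le12\kappa/\delta .
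\]
So $\kappa\ge\delta\theta/18$.
\end{proof}

Let $\tilde W_n$ be obtained by applying the auxiliary noise independently to each weight of $W_n$. It has the same law as $W_n$ and defines the same graph $\bbG_{n,\lambda}$. Let $S_n$ be the total surplus of the $K$ largest components of this graph.

\begin{lemma}\label{lem:aux}
The probability that $W_n$ and $\tilde W_n$ give different MSTs in one of these $K$ components is at most $\bbE[\min(1,2\delta S_n)]$.
\end{lemma}

\begin{proof}
Let $R$ and $\tilde R$ be the sets of edges of these components that are outside the MSTs for $W_n$ and $\tilde W_n$, respectively. Both have size $S_n$. The set of resampled edges is independent of $W_n$, and it is also independent of $\tilde W_n$. So, given $\bbG_{n,\lambda}$, it meets $R\cup\tilde R$ with probability at most $2\delta S_n$.

Suppose it does not. Among all complements of spanning trees of the $K$ components, $R$ and $\tilde R$ maximize the total weight for $W_n$ and $\tilde W_n$, respectively. Hence
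\[
W_n(R)\ge W_n(\tilde R)=\tilde W_n(\tilde R)\ge\tilde W_n(R)=W_n(R).
\]
The MST is unique, so $R=\tilde R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msf}, Part (1)]
Let $f,g:\calM^K\to[-1,1]$ be continuous. Let $F(W_n)$ and $H(W_n)$ be their values at $(M_{n,\lambda,i})_{i\le K}$, minus their expectations. We must show that
\[
\bbE[F(W_n)H(W_n')]=\langle F,\mathbf TH\rangle\to0 ,
\]
where bold letters denote tensor powers over the edges.

By Jensen's inequality and Lemma~\ref{lem:aux}, both $\|F-\mathbf DF\|^2$ and $\|H-\mathbf DH\|^2$ are at most $4\bbE[\min(1,2\delta S_n)]$. As $\|F\|,\|H\|\le1$, it follows that
\begin{equation}\label{eq:smooth}
|\langle F,\mathbf TH\rangle|\le|\langle F,\mathbf{DTD}H\rangle|+4\sqrt{\bbE[\min(1,2\delta S_n)]}.
\end{equation}

We bound the first term by the standard tensorization of maximal correlation~\cite{Wi,Mo}. Write $F=\sum_{A\ne\emptyset}F_A$ for the Efron--Stein decomposition, in which $F_A$ lies in the tensor product of the spaces $L_0^2$ over the edges $e\in A$. Put $\varepsilon=\delta\theta/18$. By Lemma~\ref{lem:gap}, $\mathbf{DTD}$ preserves this tensor product and has norm at most $(1-\varepsilon)^{|A|}$ on it. Therefore
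\[
|\langle F,\mathbf{DTD}H\rangle|\le\sum_{A}(1-\varepsilon)^{|A|}\|F_A\|\|H_A\|\le\Big(\sum_A(1-\varepsilon)^{|A|}\|F_A\|^2\Big)^{1/2}.
\]
The last sum is the covariance of $F$ before and after the resampling noise with parameter $\varepsilon$. We have $n^{1/3}\theta\sim\tau_n(\lambda,\lambda)\ge\tau_n(0,0)-2|\lambda|\to\infty$. So for fixed $\delta$ the sum tends to $0$, by (K3). Finally, $S_n$ is tight by (K1). Letting $n\to\infty$ and then $\delta\to0$ in \eqref{eq:smooth} completes the proof.
\end{proof}

\subsection{Critical noise for the MSF}\label{sec:crit}
Assume that $\tau_n\to\tau$ pointwise, with $\tau$ finite. Put
\[
\Lambda:=\lambda+\tau(\lambda,\lambda)+1 .
\]
By \eqref{eq:balance}, an edge lies in $\bbG_{n,\lambda}\cup\bbG'_{n,\lambda}$ with probability $p_{\lambda+\tau_n(\lambda,\lambda)}$, which is less than $p_\Lambda$ for large $n$. Add independent random edges to obtain a graph
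\[
\bbU\supseteq\bbG_{n,\lambda}\cup\bbG'_{n,\lambda}
\]
with the law of $\bbG_{n,\Lambda}$. Given $\bbU$, the pairs $(w_e,w_e')$, $e\in\bbU$, are independent and identically distributed. An event contained in $\{\min(w_e,w'_e)\le p_\lambda\}$ has conditional probability equal to its unconditional probability divided by $p_\Lambda$.

Let $V_J$ be the set of vertices in the $J$ largest components of $\bbU$. We sample vertices $v_1,\dots,v_N$ independently of each other and of the weights, given $\bbU$. They are either all uniform in $V_J$, or all uniform in $C_j(\bbU)$ for one fixed $j\le J$. The second option is used only in Section~\ref{sec:mst}.

Form the skeleton of each component of $\bbU$ that receives at least two samples. For a segment $\sigma$ with $|\sigma|$ edges, define
\[
x_\sigma=n^{-1/3}|\sigma|,\qquad
h_\sigma=\begin{cases}n^{4/3}\big(\max_{e\in\sigma}w_e-1/n\big)&\text{if }\sigma\subseteq\bbG_{n,\lambda},\\ \lambda+1&\text{otherwise.}\end{cases}
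\]
Define $h'_\sigma$ in the same way from $W_n'$. Let $\cD_n$ record the rescaled sizes of the $J$ largest components of $\bbU$, the component in which each sample falls, the shapes, and the triples $(x_\sigma,h_\sigma,h'_\sigma)$.

\begin{lemma}\label{lem:data}
The data $\cD_n$ converge in distribution. For given $J$, $N$ and sampling rule, the limit law depends only on $\tau$ and $\lambda$, and is as follows.
\begin{enumerate}[(a)]
\item The sizes and surpluses $(y_j,s_j)$ are those of (K1) with parameter $\Lambda$. Given these and the allocation of the samples, the skeletons are independent and follow the limit law of Lemma~\ref{lem:skel}, with the lengths in the $j$-th component multiplied by $\sqrt{y_j}$. In particular, given the sizes and shapes, the lengths have a joint density.
\item Given everything in (a), the pairs $(h_\sigma,h'_\sigma)$ are independent, take values in $((-\infty,\lambda]\cup\{\lambda+1\})^2$, and satisfy, for $a,b\le\lambda$,
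\begin{equation}\label{eq:marks}
\begin{gathered}
\bbP(h_\sigma\le a)=\bbP(h'_\sigma\le a)=e^{-x_\sigma(\Lambda-a)},\\
\bbP(h_\sigma\le a,\ h'_\sigma\le b)=e^{-x_\sigma(\Lambda-a+\tau(a,b))}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Given their vertex sets and surpluses, the components of $\bbU$ are independent uniform connected graphs. The allocation of the samples depends only on the sizes, and given the allocation the samples are uniform in their components. So (a) follows from (K1) and Lemma~\ref{lem:skel}.

Distinct segments have no common edges. Hence the pairs $(h_\sigma,h'_\sigma)$ are independent given $\bbU$ and the samples. By \eqref{eq:balance}, the conditional probabilities of the events in \eqref{eq:marks} are
\[
\Big(\frac{p_a}{p_\Lambda}\Big)^{|\sigma|}\qquad\text{and}\qquad\Big(\frac{p_a-n^{-4/3}\tau_n(a,b)}{p_\Lambda}\Big)^{|\sigma|}.
\]
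Whenever $n^{-1/3}|\sigma|$ tends to a positive limit, these converge to the expressions in \eqref{eq:marks}. They determine the joint distribution function of $(h_\sigma,h'_\sigma)$, and the first one shows that no mass escapes to $-\infty$. This proves (b).
\end{proof}

From now until the end of this section, the samples are uniform in $V_J$. Divide the indices $1,\dots,N$ into \emph{classes} according to the component of $\bbM_{n,\lambda}$ that contains the sample. Order the classes by decreasing size, breaking ties by the least index. Let $X_{n,i}\in\calM$ consist of the samples of the $i$-th class, with the rescaled distance of $\bbM_{n,\lambda}$ and mass $n^{-2/3}|V_J|/N$ for each index. If there is no $i$-th class, let $X_{n,i}$ be a point of mass $0$. Define $X'_{n,i}$ from $\bbM'_{n,\lambda}$, using the same samples.

\begin{lemma}\label{lem:finite}
The vector $(X_{n,i},X'_{n,i})_{i\le K}$ converges in distribution, and the limit law depends only on $\tau,\lambda,J,N$ and $K$.
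\end{lemma}

\begin{proof}
A cycle of $\bbU$ that contains one edge of a segment contains the whole segment. So only the heaviest edge of a segment can be the heaviest edge of a cycle. It follows that $\sigma\subseteq\bbM_{n,\lambda}$ if and only if $h_\sigma\le\lambda$ and there is no cycle of the shape through $\sigma$ on which all other segments have smaller $h$. Call such segments \emph{retained}.

A path between two samples is a union of segments. So two samples are in the same class exactly when they are joined by retained segments, and their distance is then the sum of the $x_\sigma$ along the path. The same holds for $\bbM'_{n,\lambda}$, with $h'$ in place of $h$.

Thus our vector is a function of $\cD_n$ that does not depend on $n$. This function is continuous at every point where the values $h_\sigma\le\lambda$ are distinct and the values $h'_\sigma\le\lambda$ are distinct. By \eqref{eq:marks} and independence, the limit of $\cD_n$ is almost surely such a point. Apply Lemma~\ref{lem:data} and the continuous mapping theorem.
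\end{proof}

We next show that enough samples recover both forests. A lower bound on the mass of balls is the usual tool for this; compare~\cite{ALW}.

\begin{lemma}\label{lem:dense}
For every $\eta>0$ there are $J$ and $N$, depending only on $\lambda,\Lambda,K$ and $\eta$, such that for large $n$ the following holds with probability at least $1-\eta$. For every $i\le K$, the $i$-th class consists of the indices of the samples in $C_i(\bbG_{n,\lambda})$, these samples are $\eta$-dense in $M_{n,\lambda,i}$, and $\dG(X_{n,i},M_{n,\lambda,i})\le\eta$. The same is true of the primed objects.
\end{lemma}

\begin{proof}
We treat the unprimed objects, with failure probability $\eta/2$. The same constants work for the primed ones. Write $C_i=C_i(\bbG_{n,\lambda})$. Let $\mu$ give mass $n^{-2/3}$ to each vertex, and let $\hat\mu=\mu(V_J)N^{-1}\sum_l\delta_{v_l}$.

In a compact space whose measure has full support, the masses of the balls of a given radius are bounded away from $0$. If the space is changed by less than $\gamma$ in $\dG$, such a bound persists with the radius increased by $2\gamma$ and the mass decreased by $\gamma$. So by (K1) and (K2) we can choose $c>0$, then $J$, and then $B\ge c$, such that for large $n$ the following hold with probability at least $1-\eta/4$:
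\begin{itemize}
\item for all $i\le K$, we have $\mu(C_i)-\mu(C_{i+1})\ge c$, and every open ball of radius $\eta/4$ in $M_{n,\lambda,i}$ has mass at least $c$;
\item $\mu(C_{J+1}(\bbU))<c$ and $\mu(V_J)\le B$.
\end{itemize}
Condition on $\bbU$ and the weights, and assume this event. Then $C_1,\dots,C_K\subseteq V_J$.

Partition each $M_{n,\lambda,i}$, $i\le K$, into the Voronoi cells of a maximal $\eta/2$-separated set. Each cell has diameter at most $\eta$ and mass at least $c$, so there are at most $B/c$ cells in all. The cells and the remaining components of $\bbG_{n,\lambda}$ in $V_J$ form a partition $\mathcal P$ of $V_J$, and
\[
\bbE\sum_{P\in\mathcal P}\big(\hat\mu(P)-\mu(P)\big)^2\le B^2/N .
\]
Choose $N$ so large that, with probability at least $1-\eta/4$, every $P\in\mathcal P$ satisfies
\[
|\hat\mu(P)-\mu(P)|<\min(c/2,\eta)\,c/B .
\]
Then every cell contains a sample, which gives the density. The mass of every component changes by less than $c/2$, so the first $K$ classes are the stated ones. Finally, on each $C_i$ with $i\le K$, the discrepancies of the cells sum to at most $\eta$. So $\hat\mu$ and $\mu$ are within Prokhorov distance $\eta$ there.
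\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msf}, Part (2)]
By Lemmas~\ref{lem:finite} and~\ref{lem:dense} and the principle of accompanying laws, $(M_{n,\lambda,i},M'_{n,\lambda,i})_{i\le K}$ converges in distribution. The approximating laws depend only on $\tau,\lambda,K$ and $\eta$. Hence the limit depends only on $\tau,\lambda$ and $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mst}
Normalizing the measure is continuous at spaces of positive mass. So in both cases of Theorem~\ref{thm:msf}, the pair $(\hat M_{n,\lambda},\hat M'_{n,\lambda})$ converges in distribution for every $\lambda$. Apply \eqref{eq:approx} to $W_n$ and to $W'_n$, and use the principle of accompanying laws. We obtain:
\begin{enumerate}[(C1)]
\item If $\tau_n(0,0)\to\infty$, then the law of $(M_n,M'_n)$ converges to a limit of product measures, which must be $\bP_\infty$.
\item If $\tau_n\to\tau$ with $\tau$ finite, then the law of $(M_n,M_n')$ converges to a law $\bP_\tau$ that depends only on $\tau$.
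\end{enumerate}
It remains to distinguish these laws from $\bP_\infty$ and from the diagonal.

\subsection{Distances between branch points}
For points $z_1,\dots,z_4$ of a metric space, with mutual distances $d_{ij}$, define the \emph{central length} to be $\frac12(d_{13}+d_{24}-d_{12}-d_{34})$. Define the four \emph{leg lengths} to be
\[
\tfrac12\big(d_{12}\pm(d_{13}-d_{23})\big),\qquad\tfrac12\big(d_{34}\pm(d_{13}-d_{14})\big).
\]
The points form an \emph{$\eta$-quartet} if all five numbers are at least $\eta>0$. In a tree, this means that they span a \emph{central path} with two legs at each end, the five paths having these lengths.

Let $\cL_\eta(X)$ be the set of central lengths of the $\eta$-quartets of $X$, and let $\cL(X)=\bigcup_{\eta>0}\cL_\eta(X)$. For a compact $\Real$-tree, $\cL(X)$ is the set of distances between distinct branch points, and so it is countable. We use two immediate properties.
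\begin{enumerate}[(Q1)]
\item If $\dG(X,X')<\delta<\eta/4$, then for each $\eta$-quartet of $X$ there is an $(\eta-4\delta)$-quartet of $X'$ whose central length differs by at most $4\delta$.
\item The set $\{(X,X'):\cL_\eta(X)\cap\cL_\eta(X')\ne\emptyset\}$ is closed in $\calM^2$, by (Q1) and compactness.
\end{enumerate}

The next lemma says that two different central paths are unlikely to have nearly the same length.

\begin{lemma}\label{lem:accident}
Suppose that $\tau_n\to\tau$ with $\tau$ finite, and fix $\eta,c>0$. Let $E_n(\eta,\delta)$ be the event that $M_n$ and $M'_n$ have $\eta$-quartets whose central paths are different subgraphs of $K_n$, but whose central lengths differ by at most $\delta$. Let $E_n^*(\eta,\delta)$ be the event that $\cL_\eta(M_n)$ meets $[c-\delta,c+\delta]$. Then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\bbP\big(E_n(\eta,\delta)\cup E_n^*(\eta,\delta)\big)=0 .
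\]
\end{lemma}

\begin{proof}
We first check that for every $\kappa>0$,
\begin{equation}\label{eq:haus}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\bbP\big(\hat M_{n,\lambda}\text{ is not $\kappa$-dense in }M_n\big)=0 .
\end{equation}
Let $\nu_X(u)$ be the largest size of a subset of $X$ with all distances greater than $u$. Suppose that $A\subseteq X$ is not $\kappa$-dense, and that its Gromov--Hausdorff distance from $X$ is less than $\gamma$. Then for $u\le\kappa$,
\[
\nu_X(u)\ge\nu_A(u)+1\ge\nu_X(u+2\gamma)+1 .
\]
Iterating gives $\nu_X(\kappa/2)\ge\kappa/(4\gamma)$. The variables $\nu_{M_n}(\kappa/2)$ are tight, because $M_n$ converges. So \eqref{eq:haus} follows from \eqref{eq:approx} on taking $\gamma$ small.

Now fix $\kappa<\eta$. By \eqref{eq:haus} and Lemma~\ref{lem:dense} with $K=1$, we can choose $\lambda$, $J$ and $N$ so that the following holds with probability at least $1-\kappa$ for large $n$. The samples in $C_1(\bbG_{n,\lambda})$ are $\kappa$-dense in $M_n$, and the samples in $C_1(\bbG'_{n,\lambda})$ are $\kappa$-dense in $M'_n$.

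Assume this event and take an $\eta$-quartet of $M_n$. Replace each of its points by a sample in $C_1(\bbG_{n,\lambda})$ within distance $\kappa$. The legs are longer than $\kappa$, so the new points form a quartet with the same central path. The subtree of $\bbM_n$ that they span lies in $\bbM_{n,\lambda}\subseteq\bbU$, and hence in the skeleton. Both ends of the central path have degree at least $3$ in the skeleton. So the central path is a nonempty union of segments. The same applies to the $\eta$-quartets of $M'_n$, with the same skeletons.

On this event, $E_n\cup E_n^*$ therefore implies that $\sum_\sigma\chi_\sigma x_\sigma$ is within $\delta$ of $0$ or of $c$, for some nonzero vector $\chi$ with entries in $\{0,\pm1\}$. There are finitely many such vectors for each collection of shapes. By Lemma~\ref{lem:data}(a), the limiting lengths have a conditional joint density. So the limit superior of the probability of this coincidence tends to $0$ as $\delta\to0$. Since $\kappa$ is arbitrary, the lemma follows.
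\end{proof}

\begin{lemma}\label{lem:singular}
The event $\{(X,X'):\cL(X)\cap\cL(X')\ne\emptyset\}$ has probability $0$ under $\bP_\infty$, and probability $1$ under every $\bP_\tau$.
\end{lemma}

\begin{proof}
Fix $c,\eta>0$. By (Q1), Skorokhod's representation and Fatou's lemma, for every $\delta>0$,
\[
\bbP(c\in\cL_\eta(\scrM))\le\liminf_{n\to\infty}\bbP\big(E^*_n(\eta/2,\delta)\big).
\]
Lemma~\ref{lem:accident}, applied with $W'_n=W_n$, now gives $\bbP(c\in\cL(\scrM))=0$ for each $c$. Under $\bP_\infty$, condition on $X'$ and take a union bound over the countable set $\cL(X')$. This proves the first assertion.

For the second, use the construction of \S\ref{sec:crit} with $\lambda=0$ and four samples in $C_j(\bbU)$. Consider the event that $C_j(\bbU)$ is a tree, the shape is cubic, and all five segments have $h_\sigma,h'_\sigma\le0$. By Lemma~\ref{lem:data}, its probability converges to
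\[
\bbE\Big[\mathbf 1_{\{s_j=0\}}\exp\Big(-\big(\Lambda+\tau(0,0)\big)\sqrt{y_j}\,(\xi_1+\dots+\xi_5)\Big)\Big],
\]
where $\xi$ is independent of $(y_j,s_j)$ and has the density of Lemma~\ref{lem:skel}. By (K1), this tends to $1$ as $j\to\infty$.

On this event, the edges of the skeleton lie in both $\bbG_{n,0}$ and $\bbG'_{n,0}$, and on no cycle of either. So the skeleton is a common subtree of $\bbM_n$ and $\bbM_n'$. Given $\kappa>0$, choose $j$ and then $\eta$ so that, with limiting probability at least $1-\kappa$, the event occurs and all five lengths exceed $\eta$. In a suitable order, the samples then form an $\eta$-quartet of both trees, with the same central length. By (Q2) and the portmanteau theorem, $\bP_\tau(\cL_\eta(X)\cap\cL_\eta(X')\neq\emptyset)\ge1-\kappa$. Let $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem:offdiag}
Suppose that $\tau_n\to\tau$ with $\tau$ finite, and that $\tau(\lambda,\lambda)>0$ for some $\lambda$. Then $\bP_\tau$ is not concentrated on the diagonal.
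\end{lemma}

\begin{proof}
Use the construction of \S\ref{sec:crit} with this $\lambda$ and four samples in $C_1(\bbU)$. Consider the following event.
\begin{itemize}
\item The surplus of $C_1(\bbU)$ is $1$, and the shape is a $4$-cycle $b_1b_2b_3b_4$ with the leaf $v_i$ attached to $b_i$ for each $i$.
\item The segment $b_2b_3$ has $h\le\lambda<h'$, and the segment $b_4b_1$ has $h'\le\lambda<h$.
\item The other six segments have $h,h'\le\lambda$.
\end{itemize}
By \eqref{eq:marks}, each of the two requirements in the second item has limiting conditional probability $e^{-x(\Lambda-\lambda)}(1-e^{-x\tau(\lambda,\lambda)})>0$, where $x$ is the length of the segment. By (K1) and Lemmas~\ref{lem:skel} and~\ref{lem:data}, there are therefore $\eta,c_0>0$ such that, for large $n$, the event occurs with all eight lengths above $\eta$ with probability at least $c_0$.

In that case $\bbM_n$ contains all the segments except possibly $b_4b_1$, and $\bbM_n'$ contains all of them except possibly $b_2b_3$. So the samples form an $\eta$-quartet of $M_n$ with central path $b_2b_3$. This path is not contained in $\bbM_n'$, since it would close a cycle there.

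If in addition $\dG(M_n,M'_n)<\delta\le\eta/8$, then $E_n(\eta/2,4\delta)$ occurs, by (Q1). By Lemma~\ref{lem:accident}, for $\delta$ small enough,
\[
\liminf_{n\to\infty}\bbP\big(\dG(M_n,M_n')\ge\delta\big)\ge c_0/2 .
\]
Hence $\bP_\tau(\dG(X,X')\ge\delta)\ge c_0/2$.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\tau_n(a,a)\to0$ for all $a$. If $a\le b$, then $\tau_n(a,b)\le\tau_n(a,a)$. If $a>b$, then \eqref{eq:balance} gives $0\le\tau_n(a,b)-(a-b)\le\tau_n(b,b)$. So $\tau_n(a,b)\to(a-b)_+$, which is also the limiting flux of the trivial noise $W_n'=W_n$. By (C2), the two noises have the same limit law, namely that of $(\scrM,\scrM)$. In particular, $\dG(M_n,M_n')\to0$ in probability.

This, together with (C2) and Lemmas~\ref{lem:singular} and~\ref{lem:offdiag}, proves Part (3). It also proves sufficiency in Part (2). Sufficiency in Part (1) is (C1).

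If $\tau_n(0,0)\not\to\infty$, then by the Arzel\`a--Ascoli theorem $\tau_n$ has a finite limit $\tau$ along a subsequence. Along it the limit law is $\bP_\tau\ne\bP_\infty$. This proves necessity in Part (1).

Finally, suppose that $\tau_n(a,a)\not\to0$ for some $a$. Along a subsequence, either $\tau_n(0,0)\to\infty$, or $\tau_n\to\tau$ with $\tau(a,a)>0$. In the second case the limit law is not concentrated on the diagonal, by Lemma~\ref{lem:offdiag}. In the first case the limit law is $\bP_\infty$. Lemma~\ref{lem:singular} shows that $\cL(\scrM)\neq\emptyset$ almost surely, and hence that $\bP_\infty$ gives the diagonal measure $0$. This proves necessity in Part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:models}]
For the resampling noise and large $n$,
\[
\tau_n(a,b)=(1-\varepsilon)(a-b)_++\varepsilon n^{4/3}p_a(1-p_b),
\]
which tends to $(a-b)_++t$.

For the Gaussian noise, let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Write the two weights of an edge as $g$ and $g'=\rho g+\sqrt{1-\rho^2}\,Z$, so that $w_e=\Phi(g)$ and $w_e'=\Phi(g')$. Put
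\[
q_a=\Phi^{-1}(p_a),\qquad z=-q_0\sim\sqrt{2\log n},\qquad u=n^{-1/3}/z .
\]
By Mills' ratio, $\varphi\sim z/n=n^{-4/3}/u$ uniformly within distance $O(u)$ of $-z$. Hence $q_a=-z+(a+o(1))u$.

Suppose that $t<\infty$. Then $\sqrt{1-\rho^2}=(2\sqrt t+o(1))u$ and $(1-\rho)z=o(u)$. Given $Z$, the event $\{g\le q_a,\ g'>q_b\}$ says that $g$ lies in an interval with right endpoint $q_a$ and length
\[
\Big(q_a-\frac{q_b-\sqrt{1-\rho^2}\,Z}{\rho}\Big)_+=\big(a-b+2\sqrt t\,Z+o(1)(1+|Z|)\big)_+\,u .
\]
For fixed $Z$, the probability of this event, multiplied by $n^{4/3}$, tends to $(a-b+2\sqrt tZ)_+$. It is also $O(1+|Z|)$, because $\varphi\le\varphi(q_a)$ on the interval. Dominated convergence gives the stated $\tau$, for which $\tau(0,0)=\sqrt{2t/\pi}$. By Slepian's inequality, $\tau_n(0,0)$ is non-increasing in $\rho$. Comparison with all finite values of $t$ then shows that $\tau_n(0,0)\to\infty$ when $t=\infty$. The assertions about the limit laws now follow from Theorem~\ref{thm:main}.

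To prove \eqref{eq:laplace}, let $c_n(t)$ be the covariance when $1-\varepsilon=\exp(-tn^{-1/3})$, or when $\rho=\exp(-tn^{-2/3}/\log n)$, respectively. We use the spectral formula for noise correlations (see~\cite{GS}). In the Efron--Stein or Hermite expansion of $f(M_n)$, the part of degree $k\geq 1$ contributes its squared norm times $(1-\varepsilon)^k$ or $\rho^k$. So $c_n(t)=\int e^{-tx}m_n(dx)$ for a measure $m_n$ on $(0,\infty)$ of total mass $\Var f(M_n)$.

By the first part of the corollary, $c_n(0)-c_n(t_n)\to0$ whenever $t_n\to0$, and $c_n(t_n)\to0$ whenever $t_n\to\infty$. Since
\[
m_n\big([1/t,\infty)\big)\le\frac{c_n(0)-c_n(t)}{1-e^{-1}},\qquad m_n\big((0,1/t]\big)\le e\,c_n(t),
\]
the measures $m_n$ are tight on $(0,\infty)$. Any subsequential limit $m_f$ satisfies \eqref{eq:laplace}, because the left side of \eqref{eq:laplace} exists and depends only on $t$ and the model.
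\end{proof}

\section{Open Problems}\label{sec:open}
Three questions remain. First, both models of Corollary~\ref{cor:models} come from stationary Markov dynamics on the weights, and we have found the limit of the MST at two times. Does the tree-valued process converge in the Skorokhod topology? This seems to require a version of \eqref{eq:approx} that is uniform in time.

Second, does $\bP_\tau$ determine $\tau$? In particular, can the two limit trees reveal whether the noise was Gaussian or resampling?

Third, Israeli and Peled~\cite{IP} also asked whether variables such as the diameter of $\scrM$ have continuous laws. The proof of Lemma~\ref{lem:singular} shows that no fixed number is, with positive probability, a distance between two distinct branch points. The diameter is attained at leaves, and our argument does not cover it.

\end{document}
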